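\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Arman--Tsaturian bounds\\ on the number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arman and Tsaturian bounded the number of cycles in a multigraph in terms of its order, size and maximum degree. Combining this with a theorem on the degrees of extremal graphs, they showed that a graph with $m$ edges has fewer than $8.25\cdot 3^{m/3}$ cycles. Here both bounds are derived from one weighted count of paths, in about a page. The constants also improve: the factor $3/4$ in the first bound becomes $1/2$, which is best possible, and $8.25$ becomes $2.27$.
\end{abstract}

\section{Introduction}

How many cycles a graph of given size can contain is an old question. Write $C(G)$ for the number of cycles of a graph or multigraph $G$, and $\Delta(G)$ for its maximum degree. For connected $G$ with $n$ vertices and $m$ edges, the bound $C(G)\le 2^{m-n+1}-1$ goes back to Ahrens~\cite{Ahrens}. Aldred and Thomassen~\cite{AlTho} proved that $C(G)\le\frac{15}{16}2^{m-n+1}$.

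Arman and Tsaturian~\cite[Theorem~3.1]{AT} found a bound that is much smaller for denser graphs. Let $G$ be a multigraph with $n\ge2$ vertices and $m\ge1$ edges, and write $\frac{m}{n-1}=s+\alpha$, with $s$ an integer and $0\le\alpha<1$. Their theorem states that
\begin{equation}\label{eq:AT1}
C(G)<\begin{cases}
\frac34\Delta(G)\,3^{m/3} & \text{if } s<3,\\[2pt]
\frac34\Delta(G)\bigl(s^{1-\alpha}(s+1)^{\alpha}\bigr)^{n-1} & \text{if } s\ge3.
\end{cases}
\end{equation}
For $C(m)$, the largest number of cycles in a simple graph with $m$ edges, they deduced~\cite[Corollary~3.4]{AT} that
\begin{equation}\label{eq:AT2}
C(m)<8.25\cdot 3^{m/3},
\end{equation}
and hence that $C(m)<1.443^m$ for large $m$.

Their proof of \eqref{eq:AT1} counts the extensions of a path, maximizes a product of integers by exchange arguments, and ends with an induction that has to pass between the two cases. For \eqref{eq:AT2} they also show, by two averaging lemmas and the replacement of a vertex by a $K_4$, that graphs with $m$ edges and $C(m)$ cycles have maximum degree at most $11$.

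The closest earlier argument is that of Alahmadi, Aldred, dela Cruz, Sol\'e and Thomassen~\cite[Lemma~1 and Theorem~3]{AACST}. They bound the number of paths between two vertices by deleting the first vertex and using induction. Summing over all edges then bounds $C(G)$, but with a leading factor $m$, which is too large to give \eqref{eq:AT1} or \eqref{eq:AT2}. Similar path counts appear in~\cite{DGLS,MRS}, and Perl~\cite{Perl} solved the path problem for digraphs with parallel edges.

Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite[Theorem~6]{DMNNP} bound the number of paths between two vertices of a multigraph by a product over the degree sequence, using contractions and the Cauchy--Schwarz inequality. This gives another route to the order of magnitude $3^{m/3}$. With a much longer argument they prove that $C(m)=O(1.385^m)$, as a consequence of which Kir\'aly's conjecture~\cite{Kiraly} that $C(m)=O(1.4^m)$ holds.

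In this paper the path induction of~\cite{AACST} is run with a weight of the form $x^my^{n-1}$, where $x$ and $y$ stay fixed throughout. No product then has to be maximized, and the two cases of \eqref{eq:AT1} are two choices of $(x,y)$. Deleting a vertex of maximum degree, as in~\cite{AT}, gives \eqref{eq:AT1} in one line of calculation. Counting each cycle at its last edge gives \eqref{eq:AT2} as the sum of a geometric series, so nothing about extremal graphs is needed. The use of $d\le3^{d/3}$ in an induction is familiar from proofs of the Moon--Moser bound on maximal independent sets; see Wood~\cite{Wood}.

Section~\ref{sec:main} contains the whole proof, which relies on none of the results cited above. Section~\ref{sec:examples} shows how close the bounds are to the truth for multigraphs.

\section{Cycles in multigraphs of given order and size}\label{sec:main}

Multigraphs are finite and loopless, and have at least one vertex. Paths and cycles that use different edges are different, and two parallel edges form a cycle. A single vertex counts as a path from itself to itself.

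\begin{theorem}\label{thm:main}
Let $G$ be a multigraph with $n\ge2$ vertices and $m$ edges. Then
\begin{equation}\label{eq:sparse}
C(G)\le\min\Bigl\{\frac{\Delta(G)}2,\ 2.27\Bigr\}\cdot 3^{m/3}.
\end{equation}
If $\frac{m}{n-1}=s+\alpha$, where $s\ge3$ is an integer and $0\le\alpha<1$, then also
\begin{equation}\label{eq:dense}
C(G)\le\min\Bigl\{\frac{\Delta(G)}2,\ s\Bigr\}\cdot\bigl(s^{1-\alpha}(s+1)^{\alpha}\bigr)^{n-1}.
\end{equation}
\end{theorem}

When $m\ge1$ we have $\frac12\Delta(G)<\frac34\Delta(G)$, so the theorem contains \eqref{eq:AT1}.

For the two lemmas below, fix real numbers $x>1$ and $y\ge1$ such that
\begin{equation}\label{eq:xy}
d\le yx^d\qquad\text{for every integer } d\ge0.
\end{equation}
Define the \emph{weight} of a multigraph $H$ by
\[
w(H)=x^{|E(H)|}\,y^{|V(H)|-1}.
\]
Then $w(H)\ge1$. If $H$ has at least two vertices and $u$ is a vertex of degree $d$, then
\begin{equation}\label{eq:delete}
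d\cdot w(H-u)\le yx^d\cdot w(H-u)=w(H).
\end{equation}

\begin{lemma}\label{lem:paths}
For any vertices $u,v$ of a multigraph $H$, there are at most $w(H)$ paths from $u$ to $v$.
\end{lemma}

\begin{proof}
Use induction on $|V(H)|$. If $u=v$, there is just one path. Otherwise a path from $u$ to $v$ consists of one of the $d$ edges at $u$, followed by a path in $H-u$ from the other end of that edge to $v$. So there are at most $d\cdot w(H-u)\le w(H)$ paths.
\end{proof}

\begin{lemma}\label{lem:cycles}
Every multigraph $H$ satisfies
\[
C(H)\le\frac{\Delta(H)}{2}\,w(H)\qquad\text{and}\qquad C(H)<\frac{w(H)}{x-1}.
\]
\end{lemma}

\begin{proof}
For the first bound use induction on $|V(H)|$. If $H$ has no edges, both sides are $0$. Otherwise let $u$ have degree $\Delta=\Delta(H)$. A cycle through $u$ consists of two edges at $u$ and a path in $H-u$ between their other ends. By the induction hypothesis, Lemma~\ref{lem:paths} and \eqref{eq:delete},
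\[
C(H)\le\frac{\Delta}{2}\,w(H-u)+\binom{\Delta}{2}w(H-u)
=\frac{\Delta}{2}\cdot\Delta\,w(H-u)\le\frac{\Delta}{2}\,w(H).
\]

For the second bound let $H$ have $n$ vertices and edges $e_1,\dots,e_m$. A cycle whose highest-numbered edge is $e_i$ consists of $e_i$ and a path between its ends in the spanning subgraph with edges $e_1,\dots,e_{i-1}$. By Lemma~\ref{lem:paths},
\[
C(H)\le\sum_{i=1}^{m}x^{i-1}y^{n-1}<\frac{x^my^{n-1}}{x-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:cycles} to $G$ with two choices of $x$ and $y$.

For \eqref{eq:sparse} take $x=3^{1/3}$ and $y=1$. Condition \eqref{eq:xy} reads $d^3\le3^d$. This holds for $d=0,1,2,3$, and then for all larger $d$ because $(4/3)^3<3$. Here $w(G)=3^{m/3}$ and $1/(x-1)<1/0.441<2.27$.

For \eqref{eq:dense} take $x=1+1/s$ and $y=s/x^s$, so that $y>s/e>1$. Bernoulli's inequality $(1+1/s)^k\ge1+k/s$ holds for every integer $k$, positive or not. With $k=d-s$ it gives $yx^d=sx^{d-s}\ge d$, which is \eqref{eq:xy}. Here $1/(x-1)=s$, and $m=(s+\alpha)(n-1)$ gives
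\[
w(G)=(sx^{\alpha})^{n-1}=\bigl(s^{1-\alpha}(s+1)^{\alpha}\bigr)^{n-1}.\qedhere
\]
\end{proof}

The following consequence strengthens \eqref{eq:AT2}.

\begin{corollary}\label{cor:edges}
For every $m\ge0$, $C(m)\le2.27\cdot3^{m/3}$. In particular, $C(m)<1.443^m$ for $m\ge1600$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:sparse}. For the second, note that $1.443/3^{1/3}>1.00052$ and $1.00052^{1600}>2.27$.
\end{proof}

\section{Examples of multigraphs with many cycles}\label{sec:examples}

Two vertices joined by $m\ge3$ edges form a multigraph with $\Delta=s=m$, $\alpha=0$ and $\binom m2$ cycles. The bound \eqref{eq:dense} is $m^2/2$, so the coefficient $1/2$ of $\Delta(G)$ there cannot be lowered. For $m=6$ this multigraph has $15=\frac53\cdot3^{m/3}$ cycles, so the constant $2.27$ in \eqref{eq:sparse} cannot be replaced by a number below $5/3$.

The remaining examples are cycles with multiplied edges, as in~\cite{AACST,AT}. Tripling every edge of a cycle of length $k\ge3$ gives $m=3k$ edges and $3^{m/3}+m$ cycles. Thus the base $3^{1/3}$ in \eqref{eq:sparse} is the right one.

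Now let $n\ge3$ and $s\ge3$, and put $B=(s^{1-\alpha}(s+1)^{\alpha})^{n-1}$. In a path on $n$ vertices, give $\alpha(n-1)$ edges multiplicity $s+1$ and the others multiplicity $s$. There are $m$ edges in total, and the product of the multiplicities is $B$. Move $\lfloor s/2\rfloor$ edges from one bundle of size $s$ so that they join the two ends of the path. The resulting multigraph has
\[
\frac{\lfloor s/2\rfloor\lceil s/2\rceil}{s}\,B\ge\frac29\,sB
\]
Hamiltonian cycles. Hence the bound $sB$ in \eqref{eq:dense} is within a factor $9/2$ of the maximum for all such $n$ and $m$.

\section{Concluding remarks}

Alahmadi et al.~\cite{AACST} asked whether their bound can be lowered to about $(m/n)^n$. For $m\ge3(n-1)$ this follows from \eqref{eq:dense}. Indeed, $s^{1-\alpha}(s+1)^\alpha\le s+\alpha$ by the AM--GM inequality, so
\[
C(G)\le\Bigl(\frac{m}{n-1}\Bigr)^{n}\le4\Bigl(\frac mn\Bigr)^{n}.
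\]

Since the proof allows parallel edges, it cannot give a base smaller than $3^{1/3}$. For simple graphs, the construction in~\cite{AT} and the upper bound in~\cite{DMNNP} place $C(m)$ between $1.37^m$ and $1.385^m$ for large $m$. That gap is not addressed here.

\end{document}
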